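\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\mb}{\mathbf}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\pge}{\succcurlyeq}
\newcommand{\De}{\mb{\Delta}}
\newcommand{\Ga}{\mb{\Gamma}}
\newcommand{\La}{\mb{\Lambda}}
\newcommand{\Si}{\mb{\Sigma}}
\newcommand{\Ph}{\mb{\Phi}}
\newcommand{\XI}{\mb{\Xi}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\textbf{On the Rate Region of the Vector Gaussian Two-Encoder Source-Coding Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two jointly Gaussian vector sources are compressed separately, and each must be reproduced under its own covariance matrix distortion constraint. We show that Gaussian vector quantization followed by binning achieves the entire rate region, in all dimensions and at all distortions, whenever the largest canonical correlation of the sources is at most $(\sqrt{37}-1)/6=0.847\ldots$. For arbitrarily correlated sources, the scheme attains every supporting line whose two weights differ by a factor of at least $7/6$, and it determines the whole region to within a factor of $13/12$. The converse combines an interpolation in side information with a matrix completion argument that accounts for the directions left unquantized by the two encoders.
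\end{abstract}

\textbf{Keywords:} multiterminal source coding, two-encoder problem, covariance matrix distortion constraint, vector Gaussian sources, Berger-Tung scheme, canonical correlation, matrix completion.

\section{Introduction}\label{sec:Intro}
This paper concerns the vector Gaussian two-encoder source-coding problem. One encoder sees an i.i.d.\ string of copies of a random vector $\mb X$, another sees the corresponding copies of a jointly Gaussian vector $\mb Y$, and they transmit to a common decoder at rates $R_1$ and $R_2$. The decoder reproduces both strings, and the two error covariance matrices may not exceed prescribed matrices $\mb D_1$ and $\mb D_2$. The question is which rate pairs suffice. The natural candidate for an optimal scheme is that of Berger and Tung~\cite{Berger,Tung} with Gaussian test channels.

For scalar sources, Oohama~\cite{Oohama} proved that the scheme is optimal when only one source is reproduced, and Wagner, Tavildar, and Viswanath~\cite{WTV} did so when both are. Shorter proofs were given by Wang, Chen, and Wu~\cite{WCW}, by Courtade and Jiao~\cite{CJ}, and by Courtade~\cite{Courtade}. For vector sources, Rahman and Wagner~\cite{RW} solved the one-helper problem, in which there is no constraint on $\mb Y$, after a partial result of Liu and Viswanath~\cite{LV}. Xu and Wang~\cite{XW} gave a second proof of their theorem.

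The closest work on vector sources with two constraints is that of Wang and Chen~\cite{WC13,WC14}. They derived a lower bound on each supporting line of the rate region and proved it tight in a high-resolution regime and in a weak-dependence regime. Chen, Sun, and Xu~\cite{CSX} give a recent account of these results, along with a low-distortion theorem for finite alphabets. At general distortions, an optimal Gaussian scheme leaves a subspace of each source unquantized. These two subspaces need not be aligned with each other or with the correlation between the sources, and this is the main obstacle to a converse.

We give a converse that allows these subspaces to be arbitrary. It has three consequences, each valid for all dimensions and all distortion matrices.
\begin{enumerate}
\item If the largest canonical correlation of $\mb X$ and $\mb Y$ is at most $0.847$, then the Gaussian scheme achieves the entire rate region.
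\item For every pair of sources, the scheme minimizes $\mu_1R_1+\mu_2R_2$ whenever one weight is at least $7/6$ times the other.
\item For every pair of sources, if any scheme achieves $(R_1,R_2)$, then the Gaussian scheme achieves $\frac{13}{12}(R_1,R_2)$.
\end{enumerate}
This falls short of a complete solution in one respect. When the sources are strongly correlated and the two weights are nearly equal, we obtain in general only the approximation in the third statement, and we do not claim that the scheme is optimal there.

Section~\ref{sec:Notation} fixes notation, and Section~\ref{sec:Results} states the problem and the results. Section~\ref{sec:Overview} describes the idea of the converse. Its algebraic part is in Section~\ref{sec:Gauss} and its information-theoretic part is in Section~\ref{sec:Ingredients}. The two are combined in Section~\ref{sec:Converse}, and Section~\ref{sec:General} treats sources with a singular joint covariance matrix.

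\section{Notation}\label{sec:Notation}
Vectors and matrices are written in boldface. A string of $n$ independent copies of $\mb X$ is written $\mb X^n$, with $i$th entry $\mb X^n(i)$. We write $\mb{K_X}$ for the covariance matrix of $\mb X$, and $\mb K_{\mb X|U}$ for that of $\mb X-E[\mb X|U]$. The symbols $\ple$ and $\prec$ refer to the positive semidefinite order. For a matrix $\mb A$, the determinant, the largest singular value, and the sum of the singular values are $|\mb A|$, $\|\mb A\|$, and $\|\mb A\|_*$. For a vector, $\|\cdot\|$ is the Euclidean norm. A square matrix $\mb A$ of order $m_1+m_2$ is partitioned into blocks $\mb A_{ij}$ of size $m_i\times m_j$, and $\Diag(\mb A_1,\mb A_2)$ is block diagonal with respect to this partition. Logarithms are natural.

\section{Problem Formulation and Main Results}\label{sec:Results}
Let $\mb X$ and $\mb Y$ be zero-mean jointly Gaussian vectors of dimensions $m_1$ and $m_2$, with $\mb{K_X},\mb{K_Y}\succ\mb0$. Let $\mb Z$ be the column vector obtained by stacking them, and let $\mb K$ be its covariance matrix. A code of block length $n$ consists of two messages
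\[
C_1=f_1(\mb X^n)\in\{1,\dots,M_1\},\qquad C_2=f_2(\mb Y^n)\in\{1,\dots,M_2\},
\]
and reproductions $(\hat{\mb X}^n,\hat{\mb Y}^n)=g(C_1,C_2)$.

\begin{Def}
The vector $(R_1,R_2,\mb D_1,\mb D_2)$ is \emph{achievable} if some code satisfies $nR_1\ge\log M_1$, $nR_2\ge\log M_2$,
\begin{align*}
\frac1n\sum_{i=1}^nE\Bigl[\bigl(\mb X^n(i)-\hat{\mb X}^n(i)\bigr)\bigl(\mb X^n(i)-\hat{\mb X}^n(i)\bigr)^T\Bigr]&\ple\mb D_1,\quad\text{and}\\
\frac1n\sum_{i=1}^nE\Bigl[\bigl(\mb Y^n(i)-\hat{\mb Y}^n(i)\bigr)\bigl(\mb Y^n(i)-\hat{\mb Y}^n(i)\bigr)^T\Bigr]&\ple\mb D_2.
\end{align*}
For fixed $\mb D_1,\mb D_2\succ\mb0$, the \emph{rate region} $\cR$ consists of the pairs $(R_1,R_2)$ for which $(R_1,R_2,\mb D_1,\mb D_2)$ is a limit of achievable vectors.
\end{Def}

By time-sharing, $\cR$ is a closed convex subset of the nonnegative quadrant, and it is preserved when either rate is increased. Such a set is determined by its supporting lines with positive weights. Since the two sources can be interchanged, it is enough to study
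\[
\cR(\mu)\triangleq\inf_{(R_1,R_2)\in\cR}\ \mu R_1+R_2,\qquad\mu\ge1.
\]

\subsection{A Gaussian Achievable Scheme}
For $\mb B=\Diag(\mb B_1,\mb B_2)\pge\mb0$, consider the test channels
\[
\mb U=\mb B_1^{1/2}\mb X+\mb N_1,\qquad\mb V=\mb B_2^{1/2}\mb Y+\mb N_2,
\]
where $\mb N_1$ and $\mb N_2$ are standard Gaussian vectors, independent of each other and of $\mb Z$. The kernels of $\mb B_1$ and $\mb B_2$ are the unquantized subspaces. Put
\begin{equation}\label{eq:Delta}
\De\triangleq\mb K_{\mb Z|\mb U,\mb V}=(\mb I+\mb{KB})^{-1}\mb K,\qquad
\De'\triangleq\mb K_{\mb Y|\mb V}=(\mb K_{\mb Y}^{-1}+\mb B_2)^{-1}.
\end{equation}
The Berger-Tung theorem~\cite{Berger,Tung}, in its version for Gaussian sources~\cite{Oohama,WC13}, states that if $\De_{11}\ple\mb D_1$ and $\De_{22}\ple\mb D_2$, then $\cR$ contains all pairs with
\[
R_1\ge I(\mb X;\mb U|\mb V),\qquad R_2\ge I(\mb Y;\mb V|\mb U),\qquad R_1+R_2\ge I(\mb Z;\mb U,\mb V).
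\]
Let $\cR_G\subseteq\cR$ be the closed convex hull of all these pairs. For $\mu\ge1$ and fixed $\mb B$, the least value of $\mu R_1+R_2$ is
\begin{equation}\label{eq:phi}
\varphi(\mb B)\triangleq\mu I(\mb X;\mb U|\mb V)+I(\mb Y;\mb V)
=\frac\mu2\log|\mb I+\mb{KB}|-\frac{\mu-1}2\log|\mb I+\mb{K_Y}\mb B_2|.
\end{equation}
The minimum weighted sum rate over $\cR_G$, which we denote by $\cR_G(\mu)$, is therefore the value of the problem
\begin{align*}
(P_G)\qquad\min_{\mb B_1,\mb B_2\pge\mb0}\quad&\varphi(\mb B)\\
\text{subject to}\quad&\De_{11}\ple\mb D_1\ \text{ and }\ \De_{22}\ple\mb D_2.
\end{align*}
Large multiples of the identity are feasible, and
\begin{equation}\label{eq:coercive}
\varphi(\mb B)\ge I(\mb Z;\mb U,\mb V)\ge\tfrac12\max\bigl\{\log|\mb I+\mb{K_X}\mb B_1|,\ \log|\mb I+\mb{K_Y}\mb B_2|\bigr\}.
\end{equation}
Hence the sublevel sets of $\varphi$ are compact and the minimum is attained.

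\subsection{Rate Region}
The hypothesis of our theorem involves the sources and the distortions through a single number. If $\mb K\succ\mb0$, define the \emph{effective correlation} $\rho\in[0,1)$ by
\begin{equation}\label{eq:rho}
\frac{\rho}{1-\rho^2}=\min\Bigl\{\bigl\|\mb A_1^{1/2}(\mb K^{-1})_{12}\mb A_2^{1/2}\bigr\|:\ \mb A_1\in\{\mb{K_X},\mb D_1\},\ \mb A_2\in\{\mb{K_Y},\mb D_2\}\Bigr\}.
\end{equation}
If $\mb K$ is singular, put $\rho=1$. The choice $(\mb A_1,\mb A_2)=(\mb{K_X},\mb{K_Y})$, together with (\ref{eq:inverse}) below, shows that $\rho$ never exceeds the largest canonical correlation
\[
\rho_{\max}\triangleq\bigl\|\mb K_{\mb X}^{-1/2}\mb K_{12}\mb K_{\mb Y}^{-1/2}\bigr\|.
\]
Our main result is as follows.

\begin{Thm}\label{thm:Main}
If $\mu\ge1$ and
\begin{equation}\label{eq:cond}
3\rho^2+\rho-3\le2(\mu-1)\rho(1+2\rho),
\end{equation}
then $\cR(\mu)=\cR_G(\mu)$.
\end{Thm}

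\begin{Cor}\label{cor:Main}
The following hold for all dimensions and all $\mb D_1,\mb D_2\succ\mb0$.
\begin{enumerate}
\item[(a)] If $\rho\le(\sqrt{37}-1)/6$, then $\cR=\cR_G$. In particular, this is so if $\rho_{\max}\le0.847$.
\item[(b)] For every pair of sources, $\cR(\mu)=\cR_G(\mu)$ for all $\mu\ge7/6$.
\item[(c)] For every pair of sources, $\frac{13}{12}\cR\subseteq\cR_G\subseteq\cR$.
\end{enumerate}
\end{Cor}

Theorem~\ref{thm:Main} interpolates between (a) and (b). For example, at $\rho=0.9$ it covers all $\mu\ge1.066$. The hypothesis of (a) says that the minimum in (\ref{eq:rho}) is at most $3$. Thus, for any $\mb K\succ\mb0$, part (a) also gives the entire region once \emph{one} of the two distortion matrices is below an explicit threshold.

The bound on $\rho_{\max}$ in (a) and the statements (b) and (c) do not involve $\mb D_1$ or $\mb D_2$. They therefore apply as well to trace and componentwise distortion constraints, as one sees by taking $\mb D_1$ and $\mb D_2$ to be the error covariance matrices of a given code.

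Until Section~\ref{sec:General} we assume that $\mb K\succ\mb0$, so that $\De=(\mb K^{-1}+\mb B)^{-1}$.

\section{Overview of the Converse Argument}\label{sec:Overview}
Fix an optimal Gaussian scheme and an arbitrary code. We compare the two in the presence of Gaussian side information at the decoder, which we index by the error covariance matrix $\mb G$ that the Gaussian scheme would then have. Thus $\mb G=\De$ means no side information, and $\mb G\to\mb0$ means perfect side information. Let $\Psi(\mb G)$ measure how much conditional rate the code saves relative to the Gaussian scheme. The gradient $\Ph(\mb G)$ of $\Psi$ measures how much distortion the code loses. We must show that at $\mb G=\De$ the loss, weighted by the Lagrange multipliers, is at least the saving.

Three facts about $\Ph$ are available.
\begin{enumerate}
\item It is increasing in the semidefinite order.
\item If $\mb G$ is block diagonal, then the side information makes the sources independent, and $\Ph(\mb G)$ is block diagonal too. This is where separate encoding is used.
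\item On vectors whose first block is unquantized, $\Ph$ is bounded above by the corresponding matrix for encoder 2 alone.
\end{enumerate}
The first two are forms of known ideas. Conditioning on a variable that makes the sources independent is the basis of the outer bound of Wagner and Anantharam~\cite{WA}, and the estimation argument behind the first fact is that of Wang, Chen, and Wu~\cite{WCW}. We integrate these facts along a path, in the spirit of the monotone path proofs in~\cite{LV,XW,WC19}. Our path is the segment from $\De$ to a block diagonal matrix $\Ga$.

The weighted distortion loss has the form $\Tr(\Ph(\De)\mb S)$ for a matrix $\mb S\pge\mb0$ built from the multipliers. The integration succeeds if we can write
\[
\mb S=\mu(\De-\Ga)+\XI-\mb M,
\]
where $\XI$ and $\mb M$ are positive semidefinite and have certain prescribed diagonal blocks. The first term accounts for the change of $\Psi$ along the path, the second is handled by facts 1 and 2, and the third by fact 3. The key point is that the off-diagonal blocks of $\XI$ and $\mb M$ are free. The freedom in $\mb M$ couples the slack in the unquantized directions of one encoder to that of the other. It does the work that distortion projection and source enhancement do for the one-helper problem in~\cite{RW}.

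What remains is a matrix completion problem whose data do not commute. We reduce it to an inequality for one vector at a time, and then to an elementary inequality for one canonical correlation at a time. This is why the constants do not depend on the dimensions.

\section{Properties of the Optimal Gaussian Solution}\label{sec:Gauss}
From now on $\mb B$ is an optimal solution of $(P_G)$, and $\De$ and $\De'$ are given by (\ref{eq:Delta}). We begin with the KKT conditions.

\begin{Lem}\label{lem:KKT}
There is a matrix $\La=\Diag(\La_1,\La_2)\pge\mb0$ such that, with $\mb S\triangleq\De\La\De$,
\begin{align}
\mb M_1&\triangleq\mu\De_{11}-\mb S_{11}\pge\mb0,\label{eq:M1}\\
\mb M_2&\triangleq\mu\De_{22}-(\mu-1)\De'-\mb S_{22}\pge\mb0,\label{eq:M2}\\
\Tr(\mb M_i\mb B_i)&=0,\qquad i=1,2,\label{eq:slackB}\\
\Tr\bigl(\La_i(\mb D_i-\De_{ii})\bigr)&=0,\qquad i=1,2.\label{eq:slackD}
\end{align}
\end{Lem}
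\begin{proof}
See Appendix A.
\end{proof}

Since $\De'\pge\De_{22}$, conditions (\ref{eq:M1}) and (\ref{eq:M2}) give
\begin{equation}\label{eq:Sbounds}
\mb S_{11}\ple\mu\De_{11}\quad\text{and}\quad\mb S_{22}\ple\De_{22}.
\end{equation}

We next bound the canonical correlations of $\De$. For any $\mb A\succ\mb0$, put $\mb F=\mb A_{11}^{-1/2}\mb A_{12}\mb A_{22}^{-1/2}$. Block inversion gives $\mb A_{11}^{1/2}(\mb A^{-1})_{12}\mb A_{22}^{1/2}=-\mb F(\mb I-\mb F^T\mb F)^{-1}$, so
\begin{equation}\label{eq:inverse}
\bigl\|\mb A_{11}^{1/2}(\mb A^{-1})_{12}\mb A_{22}^{1/2}\bigr\|=\frac{\|\mb F\|}{1-\|\mb F\|^2}.
\end{equation}
Now $(\De^{-1})_{12}=(\mb K^{-1})_{12}$. The norm in (\ref{eq:rho}) is increasing in $\mb A_1$ and $\mb A_2$, and $\De_{ii}\ple\mb A_i$ for every choice allowed there. Hence
\begin{equation}\label{eq:postcorr}
\bigl\|\De_{11}^{-1/2}\De_{12}\De_{22}^{-1/2}\bigr\|\le\rho.
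\end{equation}

The following theorem supplies the decomposition described in Section~\ref{sec:Overview}.

\begin{Thm}\label{thm:Structure}
If (\ref{eq:cond}) holds, then there are matrices $\Ga=\Diag(\Ga_1,\Ga_2)$ and $\XI\pge\mb0$ such that
\begin{equation}\label{eq:cert}
\mb0\prec\Ga\ple\De,\qquad\XI_{11}=\mu\Ga_1,\qquad\XI_{22}=\Ga_2,\qquad\mb S\ple\mu(\De-\Ga)+\XI.
\end{equation}
\end{Thm}

Its proof uses two lemmas. The first shows that a completion exists if it exists for each vector separately. It is a dual form of the Fuchs-Caves characterization of the fidelity of two positive semidefinite matrices~\cite{FC}.

\begin{Lem}\label{lem:Completion}
Let $\mb G_1,\mb G_2\succ\mb0$, and let $\mb A$ be a symmetric matrix such that
\[
\mb x^T\mb A\mb x\le\Bigl(\sqrt{\mb u^T\mb G_1\mb u}+\sqrt{\mb v^T\mb G_2\mb v}\Bigr)^2\quad\text{for all }\mb x=(\mb u,\mb v).
\]
Then there is $\XI\pge\mb0$ with $\XI_{11}=\mb G_1$, $\XI_{22}=\mb G_2$, and $\mb A\ple\XI$.
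\end{Lem}
\begin{proof}
See Appendix B.
\end{proof}

The second lemma is the only place where (\ref{eq:cond}) is used. For $0<k<1$ and $0\le r\le1$, define the quadratic form
\[
N_r(p,q)\triangleq r(p+q)^2+(1-r)\bigl[(1-k)p^2+\mu kq^2\bigr]-r(1-r)\frac{\bigl(kp+(1-\mu k)q\bigr)^2}{1+(\mu-1)k}.
\]

\begin{Lem}\label{lem:Scalar}
Suppose that (\ref{eq:cond}) holds and $0<k<1$. There are $a_1,a_2\in[0,1]$ and $h$ with
\begin{equation}\label{eq:h}
0\le h\le\bar h\triangleq\sqrt{(1-a_1)(1-a_2)}+\mu\sqrt{a_1a_2}
\end{equation}
such that, for all $r\in[0,\rho]$ and all real $p$ and $q$,
\begin{equation}\label{eq:scalar}
N_r(p,q)\le(1-a_1+\mu a_1r^2)p^2+2hrpq+\bigl((1-a_2)r^2+\mu a_2\bigr)q^2.
\end{equation}
\end{Lem}
\begin{proof}
See Appendix C.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Structure}]
We use only (\ref{eq:Sbounds}), (\ref{eq:postcorr}), and the fact that $\mb S=\De\La\De$ with $\La\pge\mb0$ block diagonal. These properties and the conclusion are preserved under $\De\mapsto\mb T\De\mb T^T$ and $\La\mapsto\mb T^{-T}\La\mb T^{-1}$ for invertible block diagonal $\mb T$. We may therefore assume that $\De_{11}$ and $\De_{22}$ are identity matrices and that $\De_{12}$ is rectangular diagonal with nonnegative entries. If $m_1\ne m_2$, we append uncorrelated unit-variance coordinates to the smaller block and extend $\La$ by zeros. The conclusion for the original matrices follows by taking principal submatrices. Thus
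\[
\De=\begin{pmatrix}\mb I&\mb R\\\mb R&\mb I\end{pmatrix},
\]
where $\mb R$ is diagonal with entries $r_j\in[0,\rho]$ and $\rho<1$. We choose
\[
\Ga_1=\Ga_2=\mb I-\mb R\succ\mb0,\qquad\text{so that}\qquad\De-\Ga=\begin{pmatrix}\mb R&\mb R\\\mb R&\mb R\end{pmatrix}\pge\mb0.
\]
For $\alpha,\beta\ge0$ we have $(\sqrt\alpha+\sqrt\beta)^2=\inf_{0<k<1}\{\alpha/(1-k)+\beta/k\}$. By Lemma~\ref{lem:Completion}, applied to $\mb A=\mb S-\mu(\De-\Ga)$, it is therefore enough to show that for every $k\in(0,1)$,
\[
\mb S\ple\mu\mb H_k,\qquad\text{where}\qquad\mb H_k\triangleq\De-\Ga+\Diag\Bigl(\frac{\Ga_1}{1-k},\frac{\Ga_2}{\mu k}\Bigr).
\]
This inequality says that $\|\mb H_k^{-1/2}\De\La^{1/2}\|^2\le\mu$. Given $\mb e=(\mb e_1,\mb e_2)$, put $\mb p=\La_1^{1/2}\mb e_1$, $\mb q=\La_2^{1/2}\mb e_2$, and $\mb y=(\mb p,\mb q)$. We must prove that
\begin{equation}\label{eq:goal}
\mb y^T\De\mb H_k^{-1}\De\mb y\le\mu\|\mb e\|^2.
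\end{equation}

Both $\De$ and $\mb H_k$ are direct sums of $2\times2$ matrices, one for each $j$. Consider one of them, drop the index $j$, and write $\mb1=(1,1)^T$. The summand of $\mb H_k$ is $r\mb1\mb1^T+\mb L$, where $\mb L$ is diagonal with entries $(1-r)/(1-k)$ and $(1-r)/(\mu k)$. We use the identity
\[
\mb z^T(r\mb1\mb1^T+\mb L)^{-1}\mb z=\min_{w\in\mathbb R}\ \bigl\{rw^2+(\mb z-rw\mb1)^T\mb L^{-1}(\mb z-rw\mb1)\bigr\}
\]
with $\mb z=(p+rq,\ rp+q)^T$. On substituting $w=p+q-(1-r)g$, the expression in braces becomes
\[
r(p+q)^2+(1-r)\bigl[(1-k)p^2+\mu kq^2\bigr]
+r(1-r)\Bigl[\bigl(1+r(\mu-1)k\bigr)g^2-2g\bigl(kp+(1-\mu k)q\bigr)\Bigr].
\]
Since $1+r(\mu-1)k\le1+(\mu-1)k$, the minimum over $g$ is at most $N_r(p,q)$. We now sum over $j$ and apply Lemma~\ref{lem:Scalar}, whose constants do not depend on $j$. The left side of (\ref{eq:goal}) is then at most $Q(h)$, where
\[
Q(s)\triangleq(1-a_1)\|\mb p\|^2+\mu a_1\|\mb{Rp}\|^2+2s\,\mb p^T\mb{Rq}+(1-a_2)\|\mb{Rq}\|^2+\mu a_2\|\mb q\|^2.
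\]

In the present coordinates, (\ref{eq:Sbounds}) reads $\La_1+\mb R\La_2\mb R\ple\mu\mb I$ and $\mb R\La_1\mb R+\La_2\ple\mb I$. Equivalently, the matrices $[\La_1^{1/2},\ \mb R\La_2^{1/2}]$ and $[\mb R\La_1^{1/2},\ \La_2^{1/2}]$ have norms at most $\sqrt\mu$ and $1$. Therefore
\begin{align*}
Q(\pm\bar h)&=\bigl\|\sqrt{1-a_1}\,\mb p\pm\sqrt{1-a_2}\,\mb{Rq}\bigr\|^2+\mu\bigl\|\sqrt{a_1}\,\mb{Rp}\pm\sqrt{a_2}\,\mb q\bigr\|^2\\
&\le\mu\bigl[(1-a_1)\|\mb e_1\|^2+(1-a_2)\|\mb e_2\|^2\bigr]+\mu\bigl[a_1\|\mb e_1\|^2+a_2\|\mb e_2\|^2\bigr]=\mu\|\mb e\|^2.
\end{align*}
Since $Q$ is affine and $|h|\le\bar h$, this proves (\ref{eq:goal}).
\end{proof}

\emph{Remark 1:} If $\La_2=\mb0$, then (\ref{eq:cond}) is not needed. In that case $\mb q=\mb0$, and (\ref{eq:goal}) follows from $N_r(p,0)\le p^2$ and $\La_1\ple\mu\mb I$. By (\ref{eq:slackD}), this case occurs when $\mb D_2\succ\mb{K_Y}$. The argument below therefore also recovers the one-helper converse of Rahman and Wagner~\cite{RW} for all $\mu\ge1$.

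\section{Converse Ingredients}\label{sec:Ingredients}
Fix a code of block length $n$, and let
\[
\mb E\triangleq\frac1n\sum_{i=1}^n\mb K_{\mb Z^n(i)|C_1,C_2}.
\]
This section is devoted to the following extremal inequality.

\begin{Thm}\label{thm:Extremal}
Suppose that $\La$ is as in Lemma~\ref{lem:KKT}, and that a block diagonal $\Ga$ and a matrix $\XI\pge\mb0$ satisfy (\ref{eq:cert}). Then
\begin{equation}\label{eq:extremal}
\frac1n\bigl[\mu H(C_1|C_2)+H(C_2)\bigr]+\frac12\Tr(\La\mb E)\ \ge\ \varphi(\mb B)+\frac12\Tr(\La\De).
\end{equation}
\end{Thm}

\subsection{Gaussian Side Information}
Let $(\mb W,C,\mb B_\circ)$ be any of the three triples
\[
\bigl(\mb Z,(C_1,C_2),\mb B\bigr),\qquad(\mb X,C_1,\mb B_1),\qquad(\mb Y,C_2,\mb B_2).
\]
Call $\mb G$ \emph{admissible} if $\mb0\prec\mb G\ple(\mb K_{\mb W}^{-1}+\mb B_\circ)^{-1}$. The matrix
\[
\Si\triangleq(\mb G^{-1}-\mb B_\circ)^{-1}
\]
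then satisfies $\mb0\prec\Si\ple\mb{K_W}$. Let $\mb O$ be jointly Gaussian with $\mb W$, with zero mean and $\mb K_{\mb W|\mb O}=\Si$, and let $(\mb W^n,\mb O^n)$ be i.i.d. Define
\begin{align*}
\Psi(\mb G)&\triangleq\log\frac{|\Si|}{|\mb G|}-\frac2nH(C|\mb O^n),\\
\mb E(\mb G)&\triangleq\frac1n\sum_{i=1}^n\mb K_{\mb W^n(i)|C,\mb O^n},\\
\Ph(\mb G)&\triangleq\mb G^{-1}\bigl(\mb E(\mb G)-\mb G\bigr)\mb G^{-1}.
\end{align*}
These do not depend on the choice of $\mb O$, because $E[\mb W|\mb O]$ is a sufficient statistic and its joint law with $\mb W$ is determined by $\Si$.

\begin{Lem}\label{lem:Basic}
For each of the three triples, and for admissible $\mb G$ and $\mb G_0\ple\mb G_1$, the following hold.
\begin{enumerate}
\item[(a)] $\Psi(\mb G_1)-\Psi(\mb G_0)=\int_0^1\Tr\bigl[\Ph\bigl(\mb G_0+t(\mb G_1-\mb G_0)\bigr)(\mb G_1-\mb G_0)\bigr]\,dt$.
\item[(b)] $\Ph(\mb G_0)\ple\Ph(\mb G_1)$.
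\item[(c)] $\Psi(\mb G)\le\int_0^1\Tr\bigl[\Ph(t\mb G)\mb G\bigr]\,dt$, and the integral is finite.
\item[(d)] $\mb w^T\Ph(\mb G)\mb w\le0$ whenever $\mb B_\circ\mb w=\mb0$.
\end{enumerate}
\end{Lem}
\begin{proof}
See Appendix D.
\end{proof}

In the rest of this section, $\Psi$, $\mb E(\cdot)$, and $\Ph$ refer to the first triple, and we add the subscripts $1$ and $2$ for the other two. The largest admissible matrices for the first and third triples are $\De$ and $\De'$, and they correspond to no side information. Hence $\mb E(\De)=\mb E$, and by (\ref{eq:phi}),
\begin{align}
\Tr\bigl(\Ph(\De)\mb S\bigr)&=\Tr\bigl(\La(\mb E-\De)\bigr),\label{eq:topdist}\\
\mu\Psi(\De)-(\mu-1)\Psi_2(\De')&=2\varphi(\mb B)-\frac2n\bigl[\mu H(C_1|C_2)+H(C_2)\bigr].\label{eq:toprate}
\end{align}

\subsection{Consequences of Separate Encoding}
The next two lemmas relate the three triples to one another.

\begin{Lem}\label{lem:Decouple}
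If $\mb G=\Diag(\mb G_1,\mb G_2)$ and $\mb0\prec\mb G\ple\De$, then
\[
\Psi(\mb G)=\Psi_1(\mb G_1)+\Psi_2(\mb G_2)\quad\text{and}\quad\Ph(\mb G)=\Diag\bigl(\Ph_1(\mb G_1),\Ph_2(\mb G_2)\bigr).
\]
\end{Lem}
\begin{proof}
The matrix $\Si=\mb K_{\mb Z|\mb O}$ is block diagonal with blocks $(\mb G_i^{-1}-\mb B_i)^{-1}\ple\mb K_{ii}$. So $\mb G_1$ and $\mb G_2$ are admissible, and the same $\mb O$ serves for all three triples. Given $\mb O^n$, the strings $\mb X^n$ and $\mb Y^n$ are independent, and hence so are the pairs $(\mb X^n,C_1)$ and $(\mb Y^n,C_2)$. It follows that $H(C_1,C_2|\mb O^n)=H(C_1|\mb O^n)+H(C_2|\mb O^n)$ and $\mb E(\mb G)=\Diag(\mb E_1(\mb G_1),\mb E_2(\mb G_2))$.
\end{proof}

For $0\le t\le1$, define the paths
\[
\De_t\triangleq\Ga+t(\De-\Ga),\qquad\De'_t\triangleq\Ga_2+t(\De'-\Ga_2).
\]
Both are increasing and admissible, since $\mb0\prec\Ga\ple\De$ and $\Ga_2\ple\De_{22}\ple\De'$.

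\begin{Lem}\label{lem:Compare}
If $\mb x=(\mb u,\mb v)$ and $\mb B_1\mb u=\mb0$, then $\mb x^T\Ph(\De_t)\mb x\le\mb v^T\Ph_2(\De'_t)\mb v$.
\end{Lem}
\begin{proof}
Write $\mb G=\De_t$, let $\Si$ and $\mb O$ be associated with $\mb G$, and put
\[
\mb F\triangleq\bigl(\mb G^{-1}-\Diag(\mb B_1,\mb0)\bigr)^{-1}=\bigl(\Si^{-1}+\Diag(\mb0,\mb B_2)\bigr)^{-1}.
\]
Taking $\mb O$ independent of the test channel noises, we have $\mb F=\mb K_{\mb Z|\mb V,\mb O}$ and $\mb F_{22}=(\Si_{22}^{-1}+\mb B_2)^{-1}$. Thus $\mb F_{22}$ is admissible for the third triple, with the same side information $\mb O$.

Let $\mb L$ be obtained by stacking $\Si_{12}\Si_{22}^{-1}$ above $\mb I$. By linear regression, $\mb Z$ is the sum of $\mb{LY}$, a linear function of $\mb O$, and a residual that is independent of $(\mb Y,\mb O)$. The covariance matrix $\Si_0$ of the residual vanishes outside its $(1,1)$ block. Discarding $C_1$ can only increase the error covariance, and $C_2$ is a function of $\mb Y^n$. Therefore
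\[
\mb E(\mb G)\ple\mb L\,\mb E_2(\mb F_{22})\,\mb L^T+\Si_0,\qquad\text{while}\qquad\mb F=\mb L\mb F_{22}\mb L^T+\Si_0.
\]
Since $\mb B_1\mb u=\mb0$, the vector $\mb w\triangleq\mb G^{-1}\mb x$ also equals $\mb F^{-1}\mb x$. The second block of $\mb x=\mb{Fw}$ reads $\mb v=\mb F_{22}\mb L^T\mb w$. Hence
\begin{equation}\label{eq:compare}
\mb x^T\Ph(\mb G)\mb x=\mb w^T\bigl(\mb E(\mb G)-\mb F\bigr)\mb w
\le\mb w^T\mb L\bigl(\mb E_2(\mb F_{22})-\mb F_{22}\bigr)\mb L^T\mb w=\mb v^T\Ph_2(\mb F_{22})\mb v.
\end{equation}

It remains to compare $\mb F_{22}$ with $\De'_t$. By the matrix inversion lemma,
\[
\mb F_{22}-\mb G_{22}=\mb G_{21}\mb B_1^{1/2}\bigl(\mb I-\mb B_1^{1/2}\mb G_{11}\mb B_1^{1/2}\bigr)^{-1}\mb B_1^{1/2}\mb G_{12},
\]
where the inverted matrix is positive definite because $\mb G^{-1}\succ\Diag(\mb B_1,\mb0)$. At $t=1$ this expression equals $\De'-\De_{22}$. For general $t$ we have $\mb G_{12}=t\De_{12}$ and $\mb G_{11}\ple\De_{11}$, so
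\[
\mb F_{22}\ple\mb G_{22}+t^2(\De'-\De_{22})\ple\mb G_{22}+t(\De'-\De_{22})=\De'_t.
\]
The result follows from (\ref{eq:compare}) and Lemma~\ref{lem:Basic}(b).
\end{proof}

\subsection{Integration Along the Path}
\begin{proof}[Proof of Theorem~\ref{thm:Extremal}]
Let $\mb M\triangleq\mu(\De-\Ga)+\XI-\mb S$. By (\ref{eq:cert}), (\ref{eq:M1}), and (\ref{eq:M2}),
\[
\mb M\pge\mb0,\qquad\mb M_{11}=\mb M_1,\qquad\mb M_{22}=\mb M_2+(\mu-1)(\De'-\Ga_2).
\]
Fix $t\in(0,1)$. Since $\mb S\pge\mb0$, Lemma~\ref{lem:Basic}(b) gives
\begin{equation}\label{eq:split}
\Tr\bigl(\Ph(\De)\mb S\bigr)\ge\Tr\bigl(\Ph(\De_t)\mb S\bigr)
=\mu\Tr\bigl(\Ph(\De_t)(\De-\Ga)\bigr)+\Tr\bigl(\Ph(\De_t)\XI\bigr)-\Tr\bigl(\Ph(\De_t)\mb M\bigr).
\end{equation}
We bound the last two terms. Because $\XI\pge\mb0$ and $\De_t\pge t\Ga$, Lemmas~\ref{lem:Basic}(b) and~\ref{lem:Decouple} yield
\begin{equation}\label{eq:Xi}
\Tr\bigl(\Ph(\De_t)\XI\bigr)\ge\Tr\bigl(\Ph(t\Ga)\XI\bigr)=\mu\Tr\bigl(\Ph_1(t\Ga_1)\Ga_1\bigr)+\Tr\bigl(\Ph_2(t\Ga_2)\Ga_2\bigr).
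\end{equation}
Next write $\mb M=\sum_j\mb x_j\mb x_j^T$ with $\mb x_j=(\mb u_j,\mb v_j)$. By (\ref{eq:slackB}), $\sum_j\mb u_j^T\mb B_1\mb u_j=\Tr(\mb M_1\mb B_1)=0$, so $\mb B_1\mb u_j=\mb0$ for every $j$. Thus
\begin{align}
\Tr\bigl(\Ph(\De_t)\mb M\bigr)&\le\Tr\bigl(\Ph_2(\De'_t)\mb M_{22}\bigr)\label{eq:Ma}\\
&\le(\mu-1)\Tr\bigl(\Ph_2(\De'_t)(\De'-\Ga_2)\bigr),\label{eq:Mb}
\end{align}
where
\begin{enumerate}
\item[(\ref{eq:Ma})] is Lemma~\ref{lem:Compare}, summed over $j$, and
\item[(\ref{eq:Mb})] holds by Lemma~\ref{lem:Basic}(d), since (\ref{eq:slackB}) places the range of $\mb M_2\pge\mb0$ in the kernel of $\mb B_2$.
\end{enumerate}
Substitute (\ref{eq:Xi}) and (\ref{eq:Mb}) into (\ref{eq:split}) and integrate over $t$. Parts (a) and (c) of Lemma~\ref{lem:Basic} give
\begin{align*}
\Tr\bigl(\Ph(\De)\mb S\bigr)&\ge\mu\bigl[\Psi(\De)-\Psi(\Ga)\bigr]+\mu\Psi_1(\Ga_1)+\Psi_2(\Ga_2)-(\mu-1)\bigl[\Psi_2(\De')-\Psi_2(\Ga_2)\bigr]\\
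&=\mu\Psi(\De)-(\mu-1)\Psi_2(\De'),
\end{align*}
where the last step uses Lemma~\ref{lem:Decouple}. By (\ref{eq:topdist}) and (\ref{eq:toprate}), this is (\ref{eq:extremal}).
\end{proof}

\section{Converse Proof of Theorem~\ref{thm:Main}}\label{sec:Converse}
Assume (\ref{eq:cond}). By Theorem~\ref{thm:Structure}, inequality (\ref{eq:extremal}) holds for every code. Suppose that a code achieves $(R_1,R_2,\tilde{\mb D}_1,\tilde{\mb D}_2)$, where the matrices $\tilde{\mb D}_i$ are arbitrary. Then $nR_1\ge H(C_1|C_2)$ and $nR_2\ge H(C_2)$. Also $\mb E_{ii}\ple\tilde{\mb D}_i$, because the conditional mean has the least error covariance. Since $\La$ is block diagonal, (\ref{eq:extremal}) and (\ref{eq:slackD}) give
\[
\mu R_1+R_2\ \ge\ \cR_G(\mu)-\frac12\sum_{i=1}^2\Tr\bigl(\La_i(\tilde{\mb D}_i-\mb D_i)\bigr).
\]
The matrix $\La$ does not depend on the code, so this inequality extends to limits of achievable vectors. Taking $\tilde{\mb D}_i=\mb D_i$ gives $\cR(\mu)\ge\cR_G(\mu)$. The reverse inequality holds because $\cR_G\subseteq\cR$. This proves Theorem~\ref{thm:Main} when $\mb K\succ\mb0$.

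\emph{Remark 2:} The conditions (\ref{eq:cert}) are linear matrix inequalities in $(\Ga,\XI)$. For an instance that violates (\ref{eq:cond}), one can test them by semidefinite programming, and the Gaussian scheme is optimal whenever they are feasible.

\section{Extension to the General Case}\label{sec:General}
We now prove Theorem~\ref{thm:Main} for singular $\mb K$, and then derive the corollary.

If $\mb K$ is singular, then $\rho=1$ and (\ref{eq:cond}) says that $\mu\ge7/6$. For such $\mu$, condition (\ref{eq:cond}) holds for every value of $\rho\in[0,1]$, because
\begin{equation}\label{eq:76}
\tfrac13\rho(1+2\rho)-(3\rho^2+\rho-3)=\tfrac13(1-\rho)(9+7\rho)\ge0.
\end{equation}
Let $\tilde{\mb X}$ be a copy of $\mb X$ independent of $\mb Z$, and put $\mb X_\delta=\sqrt{1-\delta}\,\mb X+\sqrt\delta\,\tilde{\mb X}$ for $0<\delta<1$. The covariance matrix of $(\mb X_\delta,\mb Y)$ is
\[
\sqrt{1-\delta}\,\mb K+\bigl(1-\sqrt{1-\delta}\bigr)\Diag(\mb{K_X},\mb{K_Y})\succ\mb0.
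\]
For a fixed code, $\Pr\{f_1(\mb X_\delta^n)\ne f_1(\mb X^n)\}\to0$ as $\delta\to0$. Indeed, $\mb X_\delta^n$ has the law of $\mb X^n$ and converges to it, and $f_1$ can be approximated in $L^1$ of this law by bounded continuous functions. Since the decoder has finitely many outputs, the error covariance matrices of the code for $(\mb X_\delta,\mb Y)$ converge to those for $(\mb X,\mb Y)$.

Now let $(R_1,R_2)\in\cR$. By the above, there are covariance matrices $\mb K^{(j)}\succ\mb0$, with the same diagonal blocks as $\mb K$ and converging to $\mb K$, and vectors achievable for $\mb K^{(j)}$ that converge to $(R_1,R_2,\mb D_1,\mb D_2)$. Section~\ref{sec:Converse} and (\ref{eq:76}) provide Gaussian solutions $\mb B^{(j)}$ of these problems whose weighted sum rates are at most $\mu R_1+R_2+o(1)$. By (\ref{eq:coercive}), the $\mb B^{(j)}$ are bounded. The expressions (\ref{eq:Delta}) and (\ref{eq:phi}) are continuous in $(\mb K,\mb B)$, so any limit point $\mb B$ is feasible for $(P_G)$ and has $\varphi(\mb B)\le\mu R_1+R_2$. Hence $\cR(\mu)\ge\cR_G(\mu)$, and Theorem~\ref{thm:Main} is proved in full.

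\begin{proof}[Proof of Corollary~\ref{cor:Main}]
If $\rho\le(\sqrt{37}-1)/6$, then the left side of (\ref{eq:cond}) is nonpositive, so Theorem~\ref{thm:Main} applies for all $\mu\ge1$. The definition of $\rho$ is symmetric in the two sources. Thus $\cR$ and $\cR_G$ have the same supporting lines, which proves (a). Part (b) follows from (\ref{eq:76}).

For (c), let $s(\mu_1,\mu_2)$ be the infimum of $\mu_1R_1+\mu_2R_2$ over $\cR_G$, and put $\mu_0=7/6$. Let $(R_1,R_2)\in\cR$ and $1\le\mu\le\mu_0$. We have
\[
(\mu,1)=\alpha(\mu_0,1)+\beta(1,\mu_0),\qquad\alpha=\frac{\mu\mu_0-1}{\mu_0^2-1}\ge0,\quad\beta=\frac{\mu_0-\mu}{\mu_0^2-1}\ge0.
\]
The function $s$ is nonnegative, homogeneous, and increasing in each weight. So (b), applied to both orderings of the sources, gives
\[
\mu R_1+R_2\ge\alpha s(\mu_0,1)+\beta s(1,\mu_0)\ge\Bigl(\alpha+\frac\beta\mu\Bigr)s(\mu,1).
\]
Moreover,
\[
\alpha+\frac\beta\mu=\frac{\mu_0(\mu+1/\mu)-2}{\mu_0^2-1}\ge\frac2{\mu_0+1}=\frac{12}{13}.
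\]
Hence $\frac{13}{12}(R_1,R_2)$ satisfies the supporting inequality of $\cR_G$ with weights $(\mu,1)$. By (b) it also does so for $\mu\ge\mu_0$, and by symmetry for all positive weights. It therefore lies in $\cR_G$.
\end{proof}

\section*{Appendix A: Proof of Lemma~\ref{lem:KKT}}
In a block diagonal direction $\mb H=\Diag(\mb H_1,\mb H_2)$, the derivatives of $\De$ and $\varphi$ at $\mb B$ are $-\De\mb H\De$ and
\[
\varphi'(\mb H)=\frac\mu2\Tr(\De\mb H)-\frac{\mu-1}2\Tr(\De'\mb H_2).
\]
Consider the convex set of triples
\[
\Bigl(\varphi'(\mb H),\ (\De-\De\mb H\De)_{11}-\mb D_1,\ (\De-\De\mb H\De)_{22}-\mb D_2\Bigr),\qquad\mb B+\mb H\pge\mb0.
\]
It contains no triple whose first entry is negative and whose other two are negative definite. Otherwise $\mb B+\tau\mb H$ would be feasible, with a smaller objective, for small $\tau>0$. By separation, there are $\lambda\ge0$ and $\La=\Diag(\La_1,\La_2)\pge\mb0$, not both zero, such that
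\[
2\lambda\varphi'(\mb H)-\Tr(\La\De\mb H\De)+\sum_{i=1}^2\Tr\bigl(\La_i(\De_{ii}-\mb D_i)\bigr)\ge0\quad\text{whenever }\mb B+\mb H\pge\mb0.
\]
Taking $\mb H=\mb0$ and using feasibility gives (\ref{eq:slackD}). If $\lambda=0$, then $\mb H=\mb I$ gives $\Tr(\La\De^2)\le0$, so $\La=\mb0$, a contradiction. We may thus take $\lambda=1$, and the inequality becomes
\[
\Tr(\mb M_1\mb H_1)+\Tr(\mb M_2\mb H_2)\ge0.
\]
Letting $\mb H\pge\mb0$ be arbitrary gives (\ref{eq:M1}) and (\ref{eq:M2}). Taking $\mb H=-\mb B$ then gives (\ref{eq:slackB}).

\section*{Appendix B: Proof of Lemma~\ref{lem:Completion}}
After a block diagonal congruence, we may assume that $\mb G_1$ and $\mb G_2$ are identity matrices. The matrices $\XI\pge\mb0$ with these diagonal blocks are those with $\|\XI_{12}\|\le1$, and they form a compact convex set. Suppose that none of them dominates $\mb A$. By strict separation, there is $\mb T\pge\mb0$ such that
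\begin{equation}\label{eq:sep}
\Tr(\mb{TA})>\max_{\XI}\Tr(\mb T\XI)=\Tr(\mb T)+2\|\mb T_{12}\|_*.
\end{equation}
Write $\mb T=\mb{LL}^T$, and let $\mb L_1$ and $\mb L_2$ be the two block rows of $\mb L$. For $\delta>0$ put $\mb F_i=\mb L_i^T\mb L_i+\delta\mb I$. Following~\cite{FC}, define
\[
\mb H=\mb F_1^{-1/2}\bigl(\mb F_1^{1/2}\mb F_2\mb F_1^{1/2}\bigr)^{1/2}\mb F_1^{-1/2}\succ\mb0,
\]
so that $\mb H\mb F_1\mb H=\mb F_2$. Let $\{\mb w_j\}$ be an orthonormal eigenbasis of $\mb H$ with eigenvalues $\eta_j$. Then $\mb w_j^T\mb F_2\mb w_j=\eta_j^2\,\mb w_j^T\mb F_1\mb w_j$, and so
\[
\sum_j\|\mb L_1\mb w_j\|\,\|\mb L_2\mb w_j\|\le\sum_j\eta_j\,\mb w_j^T\mb F_1\mb w_j=\Tr(\mb H\mb F_1)=\bigl\|\mb F_1^{1/2}\mb F_2^{1/2}\bigr\|_*.
\]
Applying the hypothesis to the vectors $\mb{Lw}_j$ and summing, we find
\[
\Tr(\mb{TA})\le\Tr(\mb T)+2\bigl\|\mb F_1^{1/2}\mb F_2^{1/2}\bigr\|_*.
\]
As $\delta\to0$, the last norm tends to $\|(\mb L_1^T\mb L_1)^{1/2}(\mb L_2^T\mb L_2)^{1/2}\|_*$. By the polar decomposition, this equals $\|\mb L_1\mb L_2^T\|_*=\|\mb T_{12}\|_*$, which contradicts (\ref{eq:sep}).

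\section*{Appendix C: Proof of Lemma~\ref{lem:Scalar}}
Put
\[
d=1+(\mu-1)k,\qquad t=\frac kd,\qquad\sigma=\max\{1-\mu k,0\},\qquad b=t\sigma,\qquad\epsilon=\min\Bigl\{\mu-1,\frac16\Bigr\},
\]
and choose
\[
a_1=t-\frac35b,\qquad a_2=k+\Bigl(1-\frac2{5\mu}\Bigr)b,\qquad h=1-\frac{1-2\epsilon}5\,b.
\]
We shall use the elementary relations $0\le b\le t\le k$, $\sigma\le1-k$, and
\[
1-\mu t=\frac{1-k}d,\qquad k-t=(\mu-1)tk,\qquad\mu t-k=(\mu-1)t(1-k)\ge(\mu-1)b.
\]

We first verify (\ref{eq:h}). Let $z=1-\mu t+\frac35(\mu-1)b>0$. Then $b\le t(1-k)=k(1-\mu t)\le kz$. Since $\frac35\le1-\frac2{5\mu}\le\frac35+\frac25(\mu-1)$, the relations above give
\[
1-a_1\ge z+\tfrac35b,\qquad1-a_2\ge z-\tfrac35b,\qquad a_1=t-\tfrac35b,\qquad a_2\ge t+\tfrac35b.
\]
In particular, $a_1,a_2\in[0,1]$. For $0\le x\le1$ we have $\sqrt{1-9x^2/25}\ge1-x^2/5$. Using this with $x=b/z\le k$ and with $x=b/t=\sigma$, we obtain
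\begin{equation}\label{eq:roots}
\sqrt{(1-a_1)(1-a_2)}\ge z-\frac{kb}5,\qquad\sqrt{a_1a_2}\ge t-\frac{\sigma b}5\ge\frac45b.
\end{equation}
Consequently,
\[
\bar h\ge1-\frac{k+\sigma}5\,b+\frac{3-\sigma}5(\mu-1)b\ge1-\frac b5+\frac25(\mu-1)b\ge h\ge0.
\]

We next verify (\ref{eq:scalar}). Let $F$ be its right side minus its left side, and let $s=1-\mu k$. Collecting terms gives
\begin{equation}\label{eq:F}
F=(1-r^2)\bigl[(k-a_1)p^2+\mu(a_2-k)q^2\bigr]-r(1-r)\Omega+2(h-1)rpq+(\mu-1)r^2(a_1p^2+a_2q^2),
\end{equation}
where $\Omega=kp^2+sq^2-(kp+sq)^2/d$. Put $\Theta=(\mu-1)(tkp^2+bq^2)\ge0$. Since $d=k+s+2(\mu-1)k$ and $ts\le b$,
\[
\Omega=ts(p-q)^2+2(\mu-1)(tkp^2+tsq^2)\le b(p-q)^2+2\Theta.
\]
The square bracket in (\ref{eq:F}) equals $\frac35b(p^2+q^2)+\Theta$. The total coefficient of $\Theta$ is then $1-r^2-2r(1-r)=(1-r)^2\ge0$, so $\Theta$ may be dropped. By (\ref{eq:roots}), the last term of (\ref{eq:F}) is at least $\frac85\epsilon br^2|pq|$. Hence
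\[
F\ge\frac b5\Bigl[(1-r)(3-2r)(p^2+q^2)+2r(4-5r+2\epsilon)pq+8\epsilon r^2|pq|\Bigr].
\]
Using $p^2+q^2\ge2|pq|$, and treating the two signs of $pq$ separately, we see that $F\ge0$ provided
\begin{align}
3-9r+7r^2+\epsilon(4r^2-2r)&\ge0\quad\text{and}\label{eq:minus}\\
3-r-3r^2+\epsilon(4r^2+2r)&\ge0.\label{eq:plus}
\end{align}
The left side of (\ref{eq:minus}) is at least $\frac3{28}-\frac\epsilon4\ge\frac3{28}-\frac1{24}>0$. The left side of (\ref{eq:plus}) equals $3-(1-2\epsilon)r-(3-4\epsilon)r^2$, which decreases in $r\ge0$, so it suffices to check $r=\rho$. There (\ref{eq:plus}) is the hypothesis (\ref{eq:cond}) if $\epsilon=\mu-1$, and it is the identity (\ref{eq:76}) if $\epsilon=1/6$.

\section*{Appendix D: Proof of Lemma~\ref{lem:Basic}}
(a) Realize the side information as $\mb O=\mb P^{1/2}\mb W+\mb N$, where $\mb N$ is an independent standard Gaussian vector and
\[
\mb P=\Si^{-1}-\mb K_{\mb W}^{-1}=\mb G^{-1}-\mb B_\circ-\mb K_{\mb W}^{-1}\pge\mb0.
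\]
Since $C$ is a function of $\mb W^n$,
\[
H(C|\mb O^n)=H(C)-I(\mb W^n;\mb O^n)+I(\mb W^n;\mb O^n|C).
\]
We use the vector I-MMSE identity~\cite{GSV,PV}: for a random vector $\mb A$ with finite second moments, the gradient of $I(\mb A;\mb P^{1/2}\mb A+\mb N)$ with respect to $\mb P\succ\mb0$ is $\frac12\mb K_{\mb A|\mb P^{1/2}\mb A+\mb N}$. Apply it to $\mb W^n$, both unconditionally and given each value of $C$, with $n$ copies of $\mb P$ along the diagonal. The gradient of $\frac2nH(C|\mb O^n)$ with respect to $\mb P$ is then $\mb E(\mb G)-\Si$. That of $\log|\Si|-\log|\mb G|$ is $\mb G-\Si$. Since $d\mb P=-\mb G^{-1}(d\mb G)\mb G^{-1}$, we obtain
\[
d\Psi=\Tr\bigl[(\mb G-\mb E(\mb G))\,d\mb P\bigr]=\Tr\bigl[\Ph(\mb G)\,d\mb G\bigr]
\]
wherever $\mb P\succ\mb0$. This proves (a) with $(1-\delta)\mb G_0$ and $(1-\delta)\mb G_1$ in place of $\mb G_0$ and $\mb G_1$, for $0<\delta<1$.

To let $\delta\to0$, we note that $\Psi$ and $\Ph$ are continuous on all of $\mb P\pge\mb0$. For each message value $c$ of positive probability, $\Pr\{C=c\,|\,\mb O^n=\mb o\}$ and $E[\mb W^n|C=c,\mb O^n=\mb o]$ are given by Gaussian integrals over a fixed set, and so are continuous in $(\mb P,\mb o)$. The entropy of the first is bounded, and the fourth moments of the second are bounded by those of $\mb W^n$. Continuity of $H(C|\mb O^n)$ and $\mb E(\mb G)$ follows by uniform integrability.

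(b) Let $\mb O$ be side information for $\mb G_1$, and put $\mb P=\mb G_0^{-1}-\mb G_1^{-1}\pge\mb0$. Let $\mb O'=\mb{PW}+\mb P^{1/2}\mb N$, with $\mb N$ a new independent standard Gaussian vector. Then $(\mb O,\mb O')$ is side information for $\mb G_0$. Fix a time $i$, suppress it from the notation, and let $\hat{\mb W}=E[\mb W|C,\mb O^n]$. The estimate $\hat{\mb W}+\mb G_0(\mb O'-\mb P\hat{\mb W})$ has error
\[
\mb G_0\mb G_1^{-1}(\mb W-\hat{\mb W})-\mb G_0\mb P^{1/2}\mb N,
\]
whose two terms are independent. The conditional mean does at least as well. Averaging over $i$, we get
\[
\mb G_0^{-1}\mb E(\mb G_0)\mb G_0^{-1}\ple\mb G_1^{-1}\mb E(\mb G_1)\mb G_1^{-1}+\mb G_0^{-1}-\mb G_1^{-1},
\]
which is (b).

(c) Since $H(C|\mb O^n)\ge0$, we have $\Psi(\delta\mb G)\le-\log|\mb I-\delta\mb G\mb B_\circ|$. By (a),
\[
\Psi(\mb G)\le-\log|\mb I-\delta\mb G\mb B_\circ|+\int_\delta^1\Tr\bigl[\Ph(t\mb G)\mb G\bigr]\,dt.
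\]
The integrand is bounded above by (b). Letting $\delta\to0$ gives the inequality and shows that the integral is finite.

(d) If $\mb B_\circ\mb w=\mb0$, then $\mb G^{-1}\mb w=\Si^{-1}\mb w$. Hence
\[
\mb w^T\Ph(\mb G)\mb w=\mb w^T\Si^{-1}\bigl(\mb E(\mb G)-\Si\bigr)\Si^{-1}\mb w\le0,
\]
because conditioning on $C$ cannot increase the error covariance.

\end{document}
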